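\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.4cm,right=2.4cm,top=2.7cm,bottom=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\addtocounter{section}{-1}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\capa}{\mathrm{cap}^*}
\newcommand{\di}{\partial_{\mathrm{i}}}
\newcommand{\defeq}{\stackrel{\mathrm{def.}}{=}}

\title{\large\textbf{A SHORT PROOF OF THE DECOUPLING INEQUALITY\\ FOR GINZBURG-LANDAU $\nabla\varphi$ MODELS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Rodriguez's decoupling inequality for uniformly convex gradient Gibbs measures on $\Z^d$, $d\geq3$, with a smaller error term. The error is written as an average of products of the masses of two sets. Sprinkling forces these sets apart in the Dirichlet norm, and the Pr\'ekopa-Leindler inequality then bounds the product. The proof needs no heat kernel bounds, no comparison of hitting distributions, no elliptic regularity and no union bound.
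\end{abstract}

\section{Introduction}

Renormalization arguments for percolation models with slowly decaying correlations rest on \textit{decoupling inequalities}. These say that distant events are nearly independent, provided one of them is monotone and its parameter may be moved slightly. Such inequalities were proved for random interlacements in \cite{Sz12}, \cite{PT15}, and for the Gaussian free field in \cite{RS13}, \cite{PR15}. Rodriguez \cite{Ro16} obtained one for anharmonic gradient fields, and this note gives a simpler proof of his theorem.

Let us recall the statement. The basic example is the measure on $\R^{\Z^d}$ given formally by
\begin{equation}\label{eq:formal}
d\mu(\varphi)\propto e^{-\sum_{x\sim y}V(\varphi_x-\varphi_y)}d\varphi,\qquad 0<c\leq V''\leq c'<\infty .
\end{equation}
Let $S$ and $S'$ be disjoint finite sets, let $A^h$ be an increasing event determined by $\{x\in S;\,\varphi_x\geq h\}$, and let $f$ be a $[0,1]$-valued function of the field in $S'$. Theorem 2.1 of \cite{Ro16} asserts that
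\begin{equation}\label{eq:intro}
\E_\mu[1_{A^h}f]\leq\mu(A^{h-\varepsilon})\,\E_\mu[f]+\delta .
\end{equation}
The error $\delta$, displayed in \eqref{eq:delta} below, is governed by the \textit{cross-section} $\Sigma$. This is the largest value of the odds that the Helffer-Sj\"ostrand random walk, started in $S$, reaches $S'$. We show that \eqref{eq:intro} holds with $\delta=e^{-c\varepsilon^2/\Sigma^2}$, which is smaller, for the full class of many-body interactions allowed in \cite{Ro16}.

The proof in \cite{Ro16}, the only earlier one we know of, has two parts. First, the values of $\varphi$ on $S'$ are moved linearly to those of an independent copy while the field is slowly raised. The analysis of a Poisson equation shows that the conditional probability of $A^h$ increases along the way, except on a bad event. Second, the probability of the bad event is estimated. This takes two-sided heat kernel bounds, comparisons of hitting probabilities and entrance distributions with those of simple random walk, a union bound over all sign patterns on the boundary of $S'$, and the Brascamp-Lieb inequality.

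We keep Rodriguez's interpolation, but never introduce a bad event. Let $Z_s(\varphi)$ be the conditional probability of $A^{h-s}$ given the field in $S'$, in a large finite volume. An elementary computation shows that \eqref{eq:intro} holds with
\begin{equation}\label{eq:idea}
\delta=\int_0^1\mu(Z_0>u)\,\mu(Z_\varepsilon\leq u)\,du .
\end{equation}
By interpolation, the two sets appearing in \eqref{eq:idea} are at distance at least $c\varepsilon/\Sigma$ in the Dirichlet norm, whatever the value of $u$. The Hamiltonian is uniformly convex in that same norm, so the product of their masses is at most $e^{-c\varepsilon^2/\Sigma^2}$. This replaces the whole second part of the original proof. The first part also becomes shorter, since the one identity it requires follows by differentiating the Langevin dynamics with respect to its starting point.

The tools are classical. The random walk representation goes back to \cite{HS94}, \cite{NS97}, \cite{DGI00}, \cite{GOS01}, and obtaining it from the dynamics is a familiar idea, cf.~\cite{Fu05}. The walk was used to compare boundary conditions in \cite{Mi11}. Deriving concentration from the Pr\'ekopa-Leindler inequality is Maurey's method \cite{Ma91}, see also \cite{BL00}. The result closest in spirit to ours is due to Muirhead \cite[Section 1.2]{Mu23}. For Gaussian vectors and two increasing events, he obtains a Gaussian error without volume factors from isoperimetry and noise stability.

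Section \ref{S:prelim} fixes the setting and computes the derivative of a Gibbs expectation in the boundary condition. Section \ref{S:sprinkle} states the main result, Theorem \ref{T:main}, and carries out the interpolation. Section \ref{S:error} completes the proof. Apart from textbook facts on diffusions and Markov chains, these sections quote only the Pr\'ekopa-Leindler inequality. Section \ref{S:apps} is a supplement. It shows that the second decoupling inequality of \cite{Ro16}, proved there by renormalization, follows directly from ours and standard Green function bounds.

Constants $c,c',\dots$ are positive and depend only on $d$ and on the data $\Gamma$, $c_0$ introduced below. Those without a number may vary between occurrences.

\section{Preliminaries}\label{S:prelim}

Let $d\geq3$, and let $\Gamma=-\Gamma$ be a finite generating subset of $\Z^d$ not containing $0$. We write $x\sim y$ if $y-x\in\Gamma$. Distances $|x-y|$ and balls $B(x,L)$ refer to this graph, and $\di S$ is the set of points of $S$ with a neighbor outside $S$. Put $\Omega=\R^{\Z^d}$ and $\partial_x=\partial/\partial\varphi_x$, and let $\Omega_\Lambda^0$ be the space of configurations vanishing outside $\Lambda$.

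To each ball $X$ of radius one is attached a $C^2$ function $V_X$ of $(\varphi_x)_{x\in X}$, which is unchanged when a constant is added to $\varphi$. We assume that, for some $c_0\geq1$ and all $x\neq y$, $\varphi\in\Omega$,
\begin{equation}\label{eq:ell}
a_{x,y}(\varphi)\defeq-\sum_X\partial_x\partial_yV_X(\varphi)\ \text{ lies in $[c_0^{-1},c_0]$ if $x\sim y$, and vanishes otherwise.}
\end{equation}
This covers all the models of \cite[Section 1]{Ro16}. The evenness, translation invariance and H\"older continuity assumed there will not be used.

For finite $\Lambda$, let $H_\Lambda=\sum_{X\cap\Lambda\neq\emptyset}V_X$. By \eqref{eq:ell} and invariance under constants,
\begin{equation}\label{eq:hess}
\partial_x\partial_yH_\Lambda=-a_{x,y},\qquad\partial_x^2H_\Lambda=\sum_{z\sim x}a_{x,z},\qquad\text{for }x\in\Lambda,\ y\neq x .
\end{equation}
Define the Dirichlet norm by $\|\eta\|^2=\frac1{2|\Gamma|}\sum_x\sum_{y\sim x}(\eta_x-\eta_y)^2$, and set $\lambda=|\Gamma|/c_0$. Then
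\begin{equation}\label{eq:convex}
\sum_{x,y\in\Lambda}\eta_x\eta_y\,\partial_x\partial_yH_\Lambda=\frac12\sum_x\sum_{y\sim x}a_{x,y}(\eta_x-\eta_y)^2\geq\lambda\|\eta\|^2,\qquad\eta\in\Omega_\Lambda^0 .
\end{equation}
Let $\mu_\Lambda^\xi$ be the probability measure on $\{\varphi\in\Omega;\,\varphi=\xi\text{ off }\Lambda\}$ with Lebesgue density proportional to $e^{-H_\Lambda}$. It has Gaussian tails, by \eqref{eq:convex}. If $D\subset\Lambda$, then $H_\Lambda-H_D$ does not involve the field in $D$. Hence the conditional law of $\mu_\Lambda^0$, given that $\varphi=\psi$ off $D$, is $\mu_D^\psi$.

Let $g^*$ be the Green function of simple random walk on our graph, with unit jump rate, so that $g^*(x,y)\leq g^*(0,0)<\infty$. The energy of a finitely supported measure $\nu\geq0$ is $E^*(\nu)=\sum_{y,z}\nu(y)g^*(y,z)\nu(z)$. On $\Omega_\Lambda^0$, the matrix of the quadratic form $\|\cdot\|^2$ has as its inverse the Green function killed outside $\Lambda$, which is at most $g^*$ entrywise. The Cauchy-Schwarz inequality therefore gives
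\begin{equation}\label{eq:CS}
\Big|\sum_y\nu(y)\eta_y\Big|\leq E^*(\nu)^{1/2}\|\eta\|,\qquad\eta\in\Omega_\Lambda^0 .
\end{equation}
The capacity $\capa(S)$ is the sum over $y\in S$ of the probability that simple random walk from $y$ is never in $S$ after its first jump. In particular, $\capa(S)\leq|\di S|$.

We now recall the Helffer-Sj\"ostrand walk. Fix a finite set $D$ and $\varphi\in\Omega$. The Langevin dynamics starts at $\Phi_0=\varphi$, stays frozen outside $D$, and solves
\begin{equation}\label{eq:langevin}
d\Phi_t(x)=-\partial_xH_D(\Phi_t)\,dt+\sqrt2\,dB_t(x),\qquad x\in D,
\end{equation}
with independent Brownian motions $B(x)$. As a function of the field in $D$, the drift is $C^1$ with bounded derivative. The semigroup $T_t$ of this diffusion is symmetric with respect to each $\mu_D^\xi$, and its generator is $\mathcal L=\sum_{x\in D}(\partial_x^2-\partial_xH_D\,\partial_x)$. Given $\Phi$, let $(X_t)_{t\geq0}$ start at $x\in D$ and jump from $z$ to $w$ at rate $a_{z,w}(\Phi_t)$. We write $\mathbf P^D_{x,\varphi}$ for the joint law of $(X,\Phi)$ and $\tau$ for the exit time of $X$ from $D$. The exit distribution is
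\begin{equation}\label{eq:nu}
\nu^D_{x,\varphi}(y)=\mathbf P^D_{x,\varphi}[X_\tau=y],\qquad y\notin D .
\end{equation}
Since $D$ is finite and the rates lie in $[c_0^{-1},c_0]$, the probability that $\tau>t$ tends to $0$ as $t\to\infty$, uniformly in $x$ and $\varphi$.

\begin{lem}\label{L:deriv} $(D$ finite, $F:\R^D\to\R$ smooth and bounded, with bounded derivatives$)$

\medskip\noindent The function $\xi\mapsto\E_{\mu_D^\xi}[F]$ is $C^1$, and for $y\notin D$,
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial\xi_y}\E_{\mu_D^\xi}[F]=\sum_{x\in D}\E_{\mu_D^\xi}\big[\partial_xF(\varphi)\,\nu^D_{x,\varphi}(y)\big].
\end{equation}
\end{lem}

\begin{proof}
Write $\E$ and $\Cov$ for expectation and covariance under $\mu_D^\xi$, and view $W=-\partial_yH_D$ as a function of the field in $D$. Its derivatives $\partial_zW=a_{z,y}$, $z\in D$, are bounded. Thus $W$ grows at most linearly and $H_D$ at least quadratically, locally uniformly in $\xi$. We may therefore differentiate under the integral sign. The left side of \eqref{eq:deriv} equals $\Cov(F,W)$, which is continuous in $\xi$.

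For fixed Brownian paths, \eqref{eq:langevin} is an ordinary differential equation for $\Phi-\sqrt2B$, so its solution is $C^1$ in the starting point. By \eqref{eq:hess}, the derivatives $k_t(z)=\partial\Phi_t(z)/\partial\varphi_x$, $z\in D$, satisfy
\[
\frac{d}{dt}k_t(z)=\sum_{w\in D,\,w\sim z}k_t(w)\,a_{w,z}(\Phi_t)-k_t(z)\sum_{w\sim z}a_{z,w}(\Phi_t),\qquad k_0(z)=1\{z=x\}.
\]
This is the forward equation of the walk killed at time $\tau$. Hence $k_t(z)=\mathbf P^D_{x,\varphi}[X_t=z,\,t<\tau\,|\,\Phi]$, and the chain rule gives
\begin{equation}\label{eq:flux}
\partial_xT_tW(\varphi)=\mathbf E^D_{x,\varphi}\big[a_{X_t,y}(\Phi_t)\,1\{t<\tau\}\big].
\end{equation}
The right side is the rate at which the walk exits through $y$ at time $t$, so its integral over $t\geq0$ is $\nu^D_{x,\varphi}(y)$. It also tends to $0$ uniformly as $t\to\infty$. So the Lipschitz constant of $T_tW$ tends to $0$, and hence so does $\Cov(F,T_tW)$.

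Finally, the symmetry of $T_t$, It\^o's formula and an integration by parts yield
\[
\begin{split}
\Cov(F,W)-\Cov(F,T_tW)&=\E[(F-T_tF)W]=-\int_0^t\E[\mathcal LF\cdot T_sW]\,ds\\
&=\sum_{x\in D}\E\Big[\partial_xF\int_0^t\partial_xT_sW\,ds\Big].
\end{split}
\]
Letting $t\to\infty$ gives \eqref{eq:deriv}.
\end{proof}

\section{Sprinkling}\label{S:sprinkle}

From now on, $S$ and $S'$ are disjoint, non-empty, finite subsets of $\Z^d$. For a finite set $\Lambda\supset S\cup S'$, we put $D=\Lambda\setminus S'$ and write $\nu_{x,\varphi}$ for the restriction of $\nu^D_{x,\varphi}$ to $S'$. Its total mass is the probability that the walk enters $S'$ before leaving $\Lambda$. Define
\begin{equation}\label{eq:Sigma}
\Sigma_\Lambda=\sup_{x\in S,\,\varphi\in\Omega}\frac{\nu_{x,\varphi}(S')}{1-\nu_{x,\varphi}(S')},\qquad\kappa_\Lambda=\sup_{x\in S,\,\varphi\in\Omega}E^*(\nu_{x,\varphi})^{1/2}.
\end{equation}
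Here $\varphi$ specifies both the boundary condition and the starting point of the dynamics, so $\Sigma_\Lambda$ is exactly the cross-section $\Sigma_\Lambda(S,S')$ of \cite{Ro16}. Since $E^*(\nu)\leq g^*(0,0)\,\nu(S')^2$ for $\nu$ supported on $S'$,
\begin{equation}\label{eq:kappaSigma}
\kappa_\Lambda^2\leq g^*(0,0)\,(1\wedge\Sigma_\Lambda)^2 .
\end{equation}
For $A\subset\{0,1\}^S$ and $h\in\R$, let $A^h=\{(1\{\varphi_x\geq h\})_{x\in S}\in A\}$. We write $\varphi+s$ for the field raised by $s$ at every site, and read $e^{-1/0}$ as $0$.

\begin{thm}\label{T:main} $(\varepsilon>0$, $\Lambda_n\nearrow\Z^d$, $\mu_{\Lambda_n}^0\to\mu$ weakly$)$

\medskip\noindent Let $\kappa=\liminf_n\kappa_{\Lambda_n}$ and $\Sigma=\liminf_n\Sigma_{\Lambda_n}$. For every increasing Borel function $F:\R^S\to[0,1]$ and every bounded Borel function $f:\R^{S'}\to[0,\infty)$,
\begin{equation}\label{eq:main}
\E_\mu[F(\varphi)f(\varphi)]\leq\E_\mu[F(\varphi+\varepsilon)]\,\E_\mu[f]+\|f\|_\infty\exp\Big\{-\frac{\lambda\varepsilon^2}{4\kappa^2}\Big\}.
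\end{equation}
In particular, for all increasing $A\subset\{0,1\}^S$ and all $h\in\R$,
\begin{equation}\label{eq:orig}
\E_\mu[1_{A^h}f]\leq\mu(A^{h-\varepsilon})\,\E_\mu[f]+\|f\|_\infty\,\delta_{S,S'}(\varepsilon,\Sigma),
\end{equation}
where, with $c_1=1$, $c_2=\lambda/(4g^*(0,0))$ and $\sigma^*=\max_{x\in S}\max_{y,z\in S'}g^*(x,y)/g^*(x,z)$,
\begin{equation}\label{eq:delta}
\delta_{S,S'}(\varepsilon,\Sigma)=c_1|S|\exp\bigg\{|\di S'|-c_2\bigg[\frac{\capa(S')}{(\sigma^*)^2|\di S'|}\cdot\frac\varepsilon\Sigma\bigg]^2\bigg\}.
\end{equation}
\end{thm}

\begin{remark}
The bound \eqref{eq:orig}--\eqref{eq:delta} is Theorem 2.1 of \cite{Ro16}, where $f$ is also assumed continuous. To see that it follows from \eqref{eq:main}, take $F=1_{A^h}$, so that $F(\cdot+\varepsilon)=1_{A^{h-\varepsilon}}$. Then \eqref{eq:kappaSigma}, together with $\sigma^*\geq1$ and $\capa(S')\leq|\di S'|$, gives
\[
e^{-\lambda\varepsilon^2/(4\kappa^2)}\leq e^{-c_2\varepsilon^2/\Sigma^2}\leq\delta_{S,S'}(\varepsilon,\Sigma).
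\]
It thus remains to prove \eqref{eq:main}. \hfill$\square$
\end{remark}

We first work in a fixed finite volume $\Lambda\supset S\cup S'$, and suppose that
\begin{equation}\label{eq:F}
F:\R^S\to[0,1]\text{ is increasing and smooth, with bounded derivatives.}
\end{equation}
For $s\in\R$ and $\psi\in\Omega_\Lambda^0$, let
\begin{equation}\label{eq:Z}
Z_s(\psi)=\E_{\mu_D^\psi}[F(\varphi+s)].
\end{equation}
This is the conditional expectation of $F(\varphi+s)$ under $\mu_\Lambda^0$, given that $\varphi=\psi$ on $S'$. The next statement uses the interpolation of \cite[Proposition 2.4]{Ro16}. It says that sprinkling by $\varepsilon$ compensates for every change of $\psi$ that is small in the Dirichlet norm.

\begin{proposition}\label{P:sprinkle} $(\eqref{eq:F}$, $\varepsilon>0$, $\psi,\psi'\in\Omega_\Lambda^0)$
\begin{equation}\label{eq:sprinkle}
\text{If }\ \kappa_\Lambda\|\psi'-\psi\|\leq\varepsilon,\ \text{ then }\ Z_0(\psi)\leq Z_\varepsilon(\psi').
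\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\psi'-\psi$. Outside $D$, this vanishes except on $S'$. By Lemma \ref{L:deriv},
\[
\frac{d}{dt}Z_{t\varepsilon}(\psi+t\eta)=\sum_{x\in S}\E_{\mu_D^{\psi+t\eta}}\Big[\partial_xF(\varphi+t\varepsilon)\Big(\varepsilon+\sum_{y\in S'}\nu_{x,\varphi}(y)\eta_y\Big)\Big].
\]
We have $\partial_xF\geq0$. By \eqref{eq:CS}, the sum over $y$ is at least $-\kappa_\Lambda\|\eta\|\geq-\varepsilon$. So the derivative is non-negative, and we integrate it over $t\in[0,1]$.
\end{proof}

\section{The error term}\label{S:error}

We use the Pr\'ekopa-Leindler inequality in the following form, see \cite[(1.1)]{BL00}. If $p,q,w$ are non-negative Borel functions on $\R^m$ such that $p(\psi)q(\psi')\leq w(\frac{\psi+\psi'}2)^2$ for all $\psi,\psi'$, then $\int p\int q\leq(\int w)^2$. The next lemma is a standard consequence, cf.~\cite{Ma91}, \cite{BL00}.

\begin{lem}\label{L:twosets} $(r\geq0$, $U,U'\subset\Omega_\Lambda^0$ Borel$)$

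\medskip\noindent If $\|\psi-\psi'\|\geq r$ for all $\psi\in U$ and $\psi'\in U'$, then $\mu_\Lambda^0(U)\,\mu_\Lambda^0(U')\leq e^{-\lambda r^2/4}$.
\end{lem}

\begin{proof}
For $\psi\in U$ and $\psi'\in U'$, Taylor's formula at the midpoint and \eqref{eq:convex} give
\[
H_\Lambda(\psi)+H_\Lambda(\psi')\geq2H_\Lambda\Big(\frac{\psi+\psi'}2\Big)+\frac{\lambda r^2}4 .
\]
Apply the Pr\'ekopa-Leindler inequality on $\Omega_\Lambda^0$ with $p=1_Ue^{-H_\Lambda}$, $q=1_{U'}e^{-H_\Lambda}$ and $w=e^{-\lambda r^2/8}e^{-H_\Lambda}$, and divide by $(\int e^{-H_\Lambda})^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $F$ satisfies \eqref{eq:F} and that $f$ is continuous. We may assume $0\leq f\leq1$, and must then prove \eqref{eq:main} with $\|f\|_\infty$ replaced by $1$. Abbreviate $m=\mu_\Lambda^0$. Conditioning on the field in $S'$, and using $(\alpha-\beta)^+=\int_0^11\{\beta\leq u<\alpha\}\,du$ for $\alpha,\beta\in[0,1]$, we obtain
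\begin{equation}\label{eq:layer}
\begin{split}
\E_m[Ff]-\E_m[F(\varphi+\varepsilon)]\,\E_m[f]&=\iint f(\psi)\big(Z_0(\psi)-Z_\varepsilon(\psi')\big)\,m(d\psi)\,m(d\psi')\\
&\leq\iint\big(Z_0(\psi)-Z_\varepsilon(\psi')\big)^+m(d\psi)\,m(d\psi')\\
&=\int_0^1m(Z_0>u)\,m(Z_\varepsilon\leq u)\,du .
\end{split}
\end{equation}
If $Z_0(\psi)>u\geq Z_\varepsilon(\psi')$, then $\kappa_\Lambda\|\psi-\psi'\|>\varepsilon$, by Proposition \ref{P:sprinkle}. Lemma \ref{L:twosets} therefore bounds the last integrand by $e^{-\lambda\varepsilon^2/(4\kappa_\Lambda^2)}$ for every $u$. (If $\kappa_\Lambda=0$, one of the two sets is empty.) Now take $\Lambda=\Lambda_n$, and let $n\to\infty$ along a subsequence on which $\kappa_{\Lambda_n}\to\kappa$. Since $F$ and $f$ are bounded and continuous, \eqref{eq:main} follows.

A Borel function $f$ with values in $[0,1]$ is a limit in $L^1(\mu)$ of continuous ones, so continuity of $f$ can be dropped. For general increasing $F$ and $0<r<\varepsilon$, let $F_r(\varphi)=\int F(\varphi+v)\rho_r(v)\,dv$, where $\rho_r$ is a smooth probability density supported in $[0,r]^S$. Then $F_r$ satisfies \eqref{eq:F}, and $F\leq F_r\leq F(\cdot+r)$. Apply \eqref{eq:main} to $F_r$ with $\varepsilon-r$ in place of $\varepsilon$, and let $r\to0$.
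\end{proof}

\section{Applications}\label{S:apps}

The proof of the main theorem is complete, and it used no quantitative estimate on the walk. Such an estimate is needed only to express $\kappa$ in geometric terms. Let $g^a$ be the Green function of the walk on $\Z^d$ with symmetric, time-dependent jump rates $a_t(x,y)\in[c_0^{-1},c_0]$, $x\sim y$. In this section we take as an input that, uniformly in $a$,
\begin{equation}\label{eq:green}
c_3^{-1}g^*(x,y)\leq g^a(x,y)\leq c_3\,g^*(x,y),\qquad g^*(x,y)\leq c\,(1\vee|x-y|)^{2-d}.
\end{equation}
For the nearest-neighbor lattice, this follows by integrating in time the heat kernel bounds of \cite[Propositions B.3 and B.4]{GOS01}. The same bounds are the starting point of \cite[Section 3]{Ro16} for general $\Gamma$.

\begin{cor}\label{C:dist} $(\eqref{eq:green}$, $r=\min\{|x-y|;\,x\in S,\,y\in S'\})$

\medskip\noindent The exponential factor in \eqref{eq:main} is at most
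\begin{equation}\label{eq:dist}
\exp\Big\{-c\,\varepsilon^2r^{d-2}\Big(1\vee\frac{r^{d-2}}{\capa(S')}\Big)\Big\}.
\end{equation}
\end{cor}

\begin{proof}
Fix $\Lambda$, $x\in S$ and $\varphi$, and let $\nu=\nu_{x,\varphi}$. For $z\in S'$, condition on $\Phi$ and apply the strong Markov property at $\tau$, as in the proof of \cite[Lemma 3.1]{Ro16}. With \eqref{eq:green}, this gives
\[
c_3^{-1}\sum_{y\in S'}\nu(y)g^*(y,z)\leq\mathbf E^D_{x,\varphi}\Big[\int_0^\infty1\{X_t=z\}\,dt\Big]\leq c_3\,g^*(x,z)\leq c\,r^{2-d}.
\]
Summing over $z$ against $\nu$ yields $E^*(\nu)\leq c\,r^{2-d}\nu(S')$. Summing instead against the equilibrium measure of $S'$, which has mass $\capa(S')$ and potential $1$ on $S'$, yields $\nu(S')\leq c\,r^{2-d}\capa(S')$. As $\nu(S')\leq1$ too, we get $\kappa^2\leq c\,r^{2-d}(1\wedge r^{2-d}\capa(S'))$.
\end{proof}

\begin{remark}
1) Take $S=B(x_1,10L)$ and $S'=B(x_2,10L)$, with $|x_1-x_2|\geq\varepsilon^{-K}L$ and $0<\varepsilon<\frac12$. If $K\geq6$, then $r\geq\frac12\varepsilon^{-K}L$. So \eqref{eq:dist} is at most $e^{-L^{d-2}}$ once $K$ exceeds a suitable constant. This is Theorem 4.6 of \cite{Ro16}, with its unspecified exponent $\alpha$ equal to $d-2$. It is the version used there to check the decoupling hypothesis of \cite{DRS14} for the level sets of $\mu$.

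\smallskip\noindent 2) For the Gaussian free field, an error with exponent $c\,\varepsilon^2r^{d-2}$ and a volume prefactor was obtained by Popov and R\'ath \cite{PR15}, through a variance computation parallel to the proof of Corollary \ref{C:dist}. The corollary gives the same exponent for anharmonic fields, with no prefactor. \hfill$\square$
\end{remark}

\end{document}
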